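# The exact maximal degree of a root of a separating Dehn twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every genus $g\ge 2$, the largest degree of a root of a Dehn twist about a separating curve. For $g\ge 9$ the extremal root is unique up to conjugacy. We also determine the smallest absolute value of a nonzero fractional Dehn twist coefficient of a pseudo-periodic map in every genus $g\ge4$. For an individual curve with sides of genera $h$ and $k$, we show that the largest degree is always within logarithmic factors of $hk$, and exceeds $8hk$ for almost all curves. The constant $8$ is optimal.

## 1. Introduction

Let $S_g$ be the closed oriented surface of genus $g\ge2$. A *root of degree $n$* of the Dehn twist $t_C$ is a class $\phi\in\mathrm{Mod}(S_g)$ with $\phi^n=t_C$. If $C$ separates $S_g$ into sides of genera $h,k\ge1$, let $M(h,k)$ be the largest degree of a root of $t_C$. Put
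$$M(g)=\max_{h+k=g}M(h,k).$$

### Previous results

For nonseparating curves the largest degree is $2g-1$, by work of Margalit–Schleimer [MS], McCullough–Rajeevsarathy [MR] and Monden [Mo]. For separating curves and multitwists, the best results I know of are the following.

* Rajeevsarathy [R] classified the roots of $t_C$ by pairs of data sets. He proved $2g^2+2g\le M(g)\le 4g^2+2g$ and $M(h,k)\ge\operatorname{lcm}(4h,4k+2)$, and gave computer data for $g\le35$.
* Kapari and Rajeevsarathy [KR] proved $M(g)\le 3(g+1)(g+2)$, with equality for $g\equiv0,9\pmod{12}$. They also bound the degree of a root of a multitwist $\prod t_{c_i}^{e_i}$ by $3(g+1)(g+2)\min|e_i|$.
* Liu and Tan [LT] found the sharp lower bounds $1/12$ and $1/30$ for the absolute values of fractional Dehn twist coefficients of pseudo-periodic maps of negative twist in genus $2$ and $3$. For $g\ge4$ they refer to a non-sharp bound of Liu [L].

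### New results

**Theorem A.** *For $g=2,3,4,5,6,8$ we have $M(g)=12,30,42,90,126,240$ respectively. For every other $g\geq 2$,*
$$M(g)=3(g+1)(g+2)-\begin{cases}0,& g\equiv 0,9\pmod{12},\\ 6,& g\equiv 2,7,10,11\pmod{12},\\ 60,& g\equiv 1,4,5,8\pmod{12},\\ \tfrac34(p^2-1),& g\equiv 3,6\pmod{12},\end{cases}$$
*where $p$ is the least prime congruent to $\pm3$ modulo $8$ that does not divide $2g+3$. For these $g$, the roots of degree $M(g)$ of separating twists form a single conjugacy class.*

The first line of the formula is the case settled in [KR]. The other ten residue classes and the uniqueness statement are new. The values agree with every entry of [R, Table 1]. Since $p$ is unbounded, $M(g)$ is not eventually a quasi-polynomial, and the bound of [KR] can exceed $M(g)$ by an arbitrarily large amount.

**Theorem B.** *Put $M^*(4)=60$ and $M^*(g)=M(g)$ for $g\ge5$. Let $g\ge4$ and $L\ge1$, and suppose that $\phi^L=t_{c_1}^{e_1}\cdots t_{c_s}^{e_s}$ in $\mathrm{Mod}(S_g)$, where $s\ge1$, the $c_i$ are disjoint, essential and pairwise non-isotopic, and all $e_i\ne0$. Then*
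$$L\le M^*(g)\min_i|e_i|,$$
*and equality occurs in every genus $g\ge4$.*

The numbers $e_i/L$ are the fractional Dehn twist coefficients of $\phi$. So $1/M^*(g)$ is the sharp bound in all the genera not covered by [LT].

For an individual curve, Lemmas 1 and 3 below give $M(h,k)\le12(h+1)(k+1)$. The lower bound of [R], even when applied in both orders, can be as small as $O(g^{3/2})$ for nearly equal $h$ and $k$. This happens for $h=(4t+1)(t+1)$ and $k=(4t+3)t$. We prove the following.

**Theorem C.**

**(a)** *There is an absolute constant $c>0$ such that, for all $h,k\ge1$,*
$$M(h,k)\ge c\,\frac{hk}{(\log 2h)^3(\log 2k)^3}.$$

**(b)** *As $g\to\infty$, all but $o(g)$ of the pairs $(h,k)$ with $h+k=g$ satisfy $M(h,k)>8hk$.*

**(c)** *Statement (b) is false if $8$ is replaced by any larger constant.*

I do not know whether the logarithms in (a) can be removed. No proof below relies on a computer.

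## 2. The set of degrees

We first recall the classification in [R]. A *data set of degree $n$ and genus $h\ge1$* consists of an integer $\gamma\ge0$, a unit $z_0\in\mathbb Z/n$, and an unordered list of nonzero elements $z_1,\dots,z_\ell\in\mathbb Z/n$, such that
$$z_0+z_1+\dots+z_\ell=0,\qquad 2h-1=(2\gamma+\ell-1)n-\sum_{i=1}^{\ell}\gcd(z_i,n).\tag{1}$$
In the notation of [R], $z_0=a$ and $z_i=(n/x_i)c_i$.

**Classification** ([R, Proposition 4.3 and Theorem 5.2]). *Data sets of degree $n$ and genus $h$ classify the orientation-preserving periodic maps of $S_h$ of order $n$ with a marked fixed point. If $C$ has sides of genera $h$ and $k$, the conjugacy classes of roots of $t_C$ of degree $n$ correspond bijectively to the unordered pairs of data sets of genera $h,k$ whose degrees $n_1,n_2$ and units $z_0,z_0'$ satisfy*
$$n=\operatorname{lcm}(n_1,n_2),\qquad \frac n{n_1}z_0^{-1}+\frac n{n_2}(z_0')^{-1}\equiv1\pmod n.\tag{2}$$

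Let $A(h)$ be the set of degrees of data sets of genus $h$. Taking powers of periodic maps shows that $A(h)$ is closed under taking divisors.

**Lemma 1.** *Let $C$ have sides of genera $h$ and $k$. The following are equivalent.*

1. *$t_C$ has a root of degree $n$.*
2. *$n=\operatorname{lcm}(n_1,n_2)$ for some $n_1\in A(h)$ and $n_2\in A(k)$.*
3. *$n=n_1n_2$ for some coprime $n_1\in A(h)$ and $n_2\in A(k)$.*

*Proof.* The first statement implies the second by the classification. The second implies the third because the least common multiple of two integers is a product of coprime divisors of them.

For coprime $n_1,n_2$, the congruence in (2) says exactly that $z_0\equiv n_2\pmod{n_1}$ and $z_0'\equiv n_1\pmod{n_2}$. We can arrange this by multiplying all entries $z_i$ of each data set by a suitable unit. So the third statement implies the first. ∎

The next two lemmas belong to the classical theory of cyclic actions; compare [H] and [HK]. We prove the versions we need.

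**Lemma 2.** *Let $h\ge1$.*

**(a)** *A data set of genus $h$ and degree $n>2h$ has $\gamma=0$ and $\ell=2$. The numbers $a=\gcd(z_1,n)$ and $b=\gcd(z_2,n)$ are coprime, and $n=2h-1+a+b$.*

**(b)** *If $a,b$ are coprime positive integers dividing $n=2h-1+a+b$, then $n\in A(h)$.*

**(c)** *$\lceil h/j\rceil\in A(h)$ for every integer $j\ge1$.*

*Proof.* (a) Let $x_i\ge2$ be the additive order of $z_i$. Since $z_0$ is a unit, $z_1,\dots,z_\ell$ generate $\mathbb Z/n$, so $n=\operatorname{lcm}(x_1,\dots,x_\ell)$. By (1),
$$\frac{2h-1}{n}=2\gamma-1+\sum_{i=1}^\ell\Big(1-\frac1{x_i}\Big).$$
This number lies in $(0,1)$, so $\gamma=0$ and $\ell\in\{2,3\}$.

Suppose $\ell=3$. Then $\sum1/x_i>1$, so the orders are $(2,2,x)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In each case $n$ is even and
$$n-(2h-1)=n\Big(\sum 1/x_i-1\Big)\le2.$$
Hence $n\le2h$, a contradiction. So $\ell=2$. The formula for $n$ follows from (1), and $\gcd(a,b)=1$ because $z_1,z_2$ generate.

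(b) For each prime $q\mid n$, prescribe $z_1\equiv q^{v_q(a)}$ and $z_2\equiv q^{v_q(b)}$ modulo $q^{v_q(n)}$. Then $\gcd(z_1,n)=a$ and $\gcd(z_2,n)=b$. Modulo $q$, the sum $z_1+z_2$ is $1$ if $q\mid ab$, and $2$ otherwise. In the latter case $q\ne2$, because $a+b$ is odd when $n$ is even. So $z_0=-z_1-z_2$ is a unit, and (1) holds with $\gamma=0$.

(c) Put $n=\lceil h/j\rceil$ and $i=jn-h$, so that $0\le i<j$. We may assume $n>1$. Take $\gamma=j-i$ and $z_0=-1$, and let the list consist of $i+1$ copies of $1$ and $i$ copies of $-1$. The right side of the genus equation is $2jn-(2i+1)=2h-1$. ∎

Applying (b) to the pairs $(2h+1,2)$, $(a,1)$ and $(h+1,3)$ gives
$$4h+2\in A(h),\qquad 2h+a\in A(h)\ \text{ if } a\mid 2h,\qquad 3h+3\in A(h)\ \text{ if }3\nmid h+1.\tag{3}$$
In particular $3h,4h\in A(h)$.

**Lemma 3.** *Let $n\in A(h)$.*

**(a)** *Either $n\le4h$ or $n=4h+2$.*

**(b)** *If $n$ is odd, then either $n\le3h$, or $n=3h+3$ and $\gcd(h+1,6)=1$.*

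**(c)** *If $n=4h+2$, or if $n=3h+3$ is odd, then a data set of degree $n$ and genus $h$ is determined by $z_0$.*

*Proof.* We may assume $n>2h$. Take $a\ge b$ as in Lemma 2(a) and put $x=n/a\ge2$. Then
$$b\mid x,\qquad a(x-1)=2h-1+b.\tag{4}$$

If $x=2$, then either $b=1$ and $n=4h$, or $b=2$ and $n=4h+2$.

If $x=3$, then either $b=1$ and $n=3h$, or $b=3$ and $n=3h+3$. In the latter case $a=h+1$ is prime to $3$ and at least $4$, so $n\le4h$.

If $x\ge4$, then $n\le 2h-1+2a\le 2h-1+n/2$, so $n<4h$. Suppose also that $n$ is odd, so that $a$ and $x$ are odd and $x\ge5$. We check that $n\le3h$.

* If $a=1$, then $n=2h+1\le3h$.
* If $a=3$, then $b=1$ and $n=2h+3\ge15$, so $n\le3h$.
* If $a=x=5$, then $b=1$, $h=10$ and $n=25$.
* Otherwise (4) gives $2h\ge(a-1)(x-1)\ge\frac45\cdot\frac67\,n>\frac23n$.

This proves (a) and (b). In both cases of (c) we found $b=x$, so $n=ab$. By the Chinese remainder theorem, $z_1+z_2=-z_0$ has exactly one solution with $a\mid z_1$ and $b\mid z_2$. ∎

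## 3. Proof of Theorem A

Put $N=2g+3$. Call a pair of integers $(u,v)$ *admissible* if
$$u,v>1,\qquad u+2v=N,\qquad \gcd(u,v)=\gcd(uv,6)=1.$$
For such a pair put $h=(u-1)/2$ and $k=v-1$, so that $h+k=g$. By (3), $2u\in A(h)$ and $3v\in A(k)$. These numbers are coprime, so Lemma 1 gives a root of degree $6uv$.

### Step 1. Three types of degree

Let $n$ be the degree of a root of a separating twist. Write $n=n_1n_2$ with coprime $n_1\in A(h)$ and $n_2\in A(k)$, labelling the sides so that $n_2$ is odd. By Lemma 3, one of the following holds.

**(I)** $n_1=4h+2$ and $n_2=3k+3$. Then $(u,v)=(2h+1,k+1)$ is admissible and $n=6uv$.

**(II)** $n_1\le4h$ and $n_2=3v$, where $v=k+1$ is prime to $6$ and $5\le v\le g$. Then
$$n\le12v(g+1-v)\le3(g+1)^2.$$

**(III)** $n_2\le3k$. Since $(2h+1)+2k=2g+1$,
$$n\le3(2h+1)(2k)\le3g(g+1).$$

### Step 2. The best degree of type (I)

Put $e=u-2v$. Then
$$u=\frac{N+e}2,\qquad v=\frac{N-e}4,\qquad 6uv=\frac34(N^2-e^2).$$
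For an integer $e$, these formulas give odd integers $u,v$ exactly when $e\equiv N+4\pmod 8$, that is, when $eN\equiv5\pmod8$. In that case $\gcd(u,v)=\gcd(e,N)$. If this gcd is $1$, then $3\nmid N^2-e^2$ exactly when $3\mid eN$. So admissibility is equivalent to
$$\gcd(e,N)=1,\qquad eN\equiv-3\pmod{24},\tag{5}$$
together with $u,v>1$. The last condition is automatic if $|e|<N-4$.

Let $d$ be the least value of $|e|$ subject to (5). Exactly one of $\pm d$ satisfies (5). The value of $d$ is as follows.

| | $N\equiv\pm3\pmod 8$ | $N\equiv\pm1\pmod 8$ |
|---|---|---|
| $3$ divides $N$ | $1$ | $p$ |
| $3$ does not divide $N$ | $9$ | $3$ |

The entry $p$ uses the fact that every integer congruent to $\pm3$ modulo $8$ has a prime factor congruent to $\pm3$ modulo $8$.

Now $3\mid N$ exactly when $3\mid g$, and $N\equiv\pm3\pmod8$ exactly when $g\equiv0,1\pmod4$. Therefore
$$\tfrac34(N^2-d^2)=3(g+1)(g+2)-\tfrac34(d^2-1)$$
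is the value stated in Theorem A.

### Step 3. Type (I) is largest in general

We claim that
$$d^2<2N-1\qquad\text{for } g\ge7,\ g\notin\{8,13,16,17\}.\tag{6}$$
This is clear if $d\le3$. If $d=9$, then $g\ge20$ and $N\ge43$, which suffices.

Suppose $d=p$. Then $N\ge33$, which settles $p=5$. If $p=11$, then $15\mid N$ and $N\equiv\pm1\pmod8$, so $N\ge105$ and (6) holds.

In general let $P$ be the product of the primes $q<p$ with $q\equiv\pm3\pmod8$, and let $r$ be their number. Then $P\mid N$. For $p=13,19,29$ we have $P=165,\ 2145,\ 40755$, and (6) holds.

There remains the case $r\ge6$. No integer $m\equiv3\pmod8$ in $(-p,p)$ is prime to $P$. For each $f\mid P$, the number of such $m$ divisible by $f$ differs from $p/(4f)$ by at most $1$. Inclusion–exclusion gives
$$0\ge\frac p4\prod_{q\mid P}\Big(1-\frac1q\Big)-2^r,\qquad\text{so}\qquad p\le4\prod_{q\mid P}\frac{2q}{q-1}.$$
For $r=6$ the primes are $3,5,11,13,19,29$. The last bound is then less than $626$, while $\sqrt P>1000$. Each further prime multiplies the bound by less than $3$ and multiplies $\sqrt P$ by more than $6$. Hence $p<\sqrt P\le\sqrt N$, which proves (6).

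Since $N\ge17$, inequality (6) gives $d<N-4$. So the degree $\frac34(N^2-d^2)$ is attained. By (6) it is strictly larger than $\frac34(N-1)^2=3(g+1)^2$, and hence than every degree of type (II) or (III).

### Step 4. The remaining genera

Steps 1 and 2 give the following table.

| $g$ | maximum in (I) | bound in (II) | bound in (III) |
|---|---|---|---|
| 5 | none | 60 | 90 |
| 6 | none | 120 | 126 |
| 8 | 210 | 240 | 216 |
| 13 | 570 | 546 | 546 |
| 16 | 858 | 840 | 816 |
| 17 | 966 | 924 | 918 |

The column for (II) is the maximum of $12v(g+1-v)$ over the allowed $v$, with one refinement. For $g=13$ and $v=7$, the number $n_1\le28$ is prime to $21$, so $n\le26\cdot21=546$.

Thus type (I) is strictly largest for $g=13,16,17$. For $g=5,6,8$, the degrees $10\cdot9$, $14\cdot9$ and $16\cdot15$ are attained, by (3), with $(h,k)=(2,3),(3,3),(4,4)$.

For $g\le4$, Lemma 3 gives $n_2\le3,5,9$ when $k=1,2,3$ respectively. Also $n_1\le4h$ or $n_1=4h+2$. The largest coprime products allowed by these bounds are $4\cdot3$, $10\cdot3$ and $14\cdot3$ for $g=2,3,4$. All three are attained with $k=1$.

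### Step 5. Uniqueness

Let $g\ge7$ and $g\ne8$. Consider a root of degree $M(g)$ whose data sets have degrees $m_1,m_2$. Choose coprime divisors $n_i\mid m_i$ with $n_1n_2=M(g)$, labelled as in Step 1.

By Steps 3 and 4, this factorization has type (I) with $|e|=d$. This determines $(u,v)$ and $(h,k)$, and so determines the curve up to homeomorphism. By Lemma 3(a), no proper multiple of $4h+2$ lies in $A(h)$, and no proper multiple of $3k+3$ lies in $A(k)$. Hence $m_i=n_i$.

Now (2) determines $z_0$ and $z_0'$, and Lemma 3(c) determines both data sets. By the classification, the root is unique up to conjugacy. ∎

## 4. Proof of Theorem B

Section 3 shows that $M(g)\ge3g(g+1)$ for $g\ge5$. Hence
$$M^*(g)=\max\{M(g),\,3g(g+1)\}\qquad(g\ge4).$$

### Reduction to periodic pieces

The class $\phi$ commutes with $\phi^L$, so it permutes the $c_i$. By Nielsen's theory of pseudo-periodic maps [MM], it has a representative, still written $\phi$, that permutes disjoint annuli around the $c_i$ and is periodic on their complement. The complementary pieces have negative Euler characteristic.

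Fix $c=c_i$. Let $P_1,P_2$ be the pieces on its two sides; they may coincide. Let $m\ge1$ be least such that $\phi^m$ preserves the annulus around $c$ and each of its boundary circles. Let $\lambda_j$ be the order of $\phi^m$ on $P_j$, and let $Q_j$ be the union of the $\phi$-orbit of $P_j$. Then $\phi$ has order $n_j=m\lambda_j$ on $Q_j$. Put
$$T=\operatorname{lcm}(n_1,n_2)=m\operatorname{lcm}(\lambda_1,\lambda_2).$$

The map $\phi^T$ is the identity on $P_1\cup P_2$, so on the annulus it is an integer power $t_c^{e'}$. Comparing the twisting of $\phi^{LT}$ about $c$ gives $Le'=Te_i$. Hence $e'\neq0$ and $L\le T|e_i|$. It therefore suffices to prove $T\le M^*(g)$.

### Euler characteristic estimates

Put $\chi_j=|\chi(Q_j)|$, and let $r_j$ be the number of components of $Q_j$, so that $r_j\mid m$. The quotient $O_j=Q_j/\langle\phi\rangle$ is a connected oriented orbifold with nonempty boundary and Euler characteristic $-\chi_j/n_j<0$.

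If $O_j$ is a disc with two cone points, of orders $x$ and $y$, then $\chi_j/n_j=1-1/x-1/y\ge1/6$. The stabilizer of $P_j$ acts on $P_j$ as a cyclic quotient of $\mathbb Z/x*\mathbb Z/y$, so $n_j/r_j\le xy$. Therefore
$$n_j-2\chi_j=\frac{n_j}{xy}\big(4-(x-2)(y-2)\big)\le4r_j.$$
For every other orbifold $O_j$ we have $\chi_j/n_j\ge1/2$.

Put $\rho_j=r_j$ if $O_j$ is a disc with two cone points, and $\rho_j=0$ otherwise. In all cases,
$$n_j\le6\chi_j,\qquad n_j\le2\chi_j+4\rho_j.\tag{7}$$

If $Q_1=Q_2$, then $T=n_1\le12(g-1)\le3g(g+1)$. From now on assume $Q_1\ne Q_2$. Then $\chi_1+\chi_2\le2g-2$, and the orbit of $c$ consists of exactly $m$ curves.

### The case $m=1$

Here $Q_j=P_j$. If both $P_j$ have connected boundary, they are the two sides of the separating curve $c$, and $T\le M(g)$ by Lemma 1.

Otherwise write $T=n_1'n_2'$ with coprime $n_j'\mid n_j$. Put $\epsilon_j=3$ if $\partial P_j$ is connected, and $\epsilon_j=0$ if not. We claim that
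$$n_j'\le2(\chi_j+\epsilon_j),\qquad\text{and}\qquad n_j'\le\tfrac32(\chi_j+\epsilon_j)\ \text{ if $n_j'$ is odd}.$$

If $\partial P_j$ is connected and $P_j$ has genus $h$, then $n_j'\in A(h)$ and $\chi_j+3=2h+2$. The claim then follows from Lemma 3.

If $\partial P_j$ is disconnected, consider the quotient of $P_j$ by the subgroup of order $n_j'$. It has at least two boundary circles, because the circle next to $c$ is invariant. Its orbifold Euler characteristic is therefore at most $-1/2$, and at most $-2/3$ if $n_j'$ is odd. This proves the claim.

One of the $n_j'$ is odd, and $\chi_1+\epsilon_1+\chi_2+\epsilon_2\le2g+1$. Hence
$$T\le3(\chi_1+\epsilon_1)(\chi_2+\epsilon_2)\le3g(g+1).$$

### The case $m\ge2$

We have $\rho_1+\rho_2\le m+1$. This is clear if one $\rho_j$ vanishes. Otherwise both $O_j$ are discs, so $S_g$ is the union of $Q_1$, $Q_2$ and $m$ annuli. The dual graph is then connected, with $r_1+r_2$ vertices and $m$ edges, which gives the inequality.

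Now (7) gives $n_1+n_2\le4(g+m)$ and $n_1+n_2\le12(g-1)$. Since $T\le n_1n_2/m$,
$$T\le\min\Big\{\frac{4(g+m)^2}{m},\ \frac{36(g-1)^2}{m}\Big\}.\tag{8}$$
The first expression is convex in $m$, and equals $2(g+2)^2$ at both $m=2$ and $m=g^2/2$. The second is less than $72$ for $m\ge g^2/2$. So for $g\ge7$ we get $T\le2(g+2)^2\le3g(g+1)$.

For $g=4,5,6$, the second expression in (8) is at most $3g(g+1)$ once $m\ge g+2$. For smaller $m$ we maximize $m\operatorname{lcm}(\lambda_1,\lambda_2)$ subject to $\lambda_1+\lambda_2\le4+4g/m$:

| $g$ | $m=2$ | $3$ | $4$ | $5$ | $6$ | $7$ | $3g(g+1)$ |
|---|---|---|---|---|---|---|---|
| 4 | 70 | 60 | 60 | 60 | | | 60 |
| 5 | 90 | 63 | 80 | 75 | 72 | | 90 |
| 6 | 126 | 105 | 84 | 75 | 90 | 84 | 126 |

Only $(g,m)=(4,2)$ remains. There $T>60$ forces $\{\lambda_1,\lambda_2\}=\{5,7\}$, so that $n_1+n_2=4(g+m)$. Equality requires that some $j$ has $\rho_j=r_j=2$ and $n_j=2\chi_j+8$. Since $Q_j$ then has two homeomorphic components, $\chi_j$ is even. So $\lambda_j=\chi_j+4$ is even, a contradiction. This proves the inequality in Theorem B.

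### Sharpness

For $g\ge5$, use Theorem A.

For $g=4$, take the map $\psi$ of order $10$ on $S_2$ given by Lemma 2(b) with $(a,b)=(5,2)$. It has an orbit of two points. After replacing $\psi$ by a power prime to $10$, we may assume that $\psi^2$ rotates about these points by $2\pi/5$. Remove a $\psi$-invariant pair of discs around them. Attach two copies $W_1,W_2$ of a one-holed torus along curves $c_1,c_2$, using attaching maps that correspond under $\psi$.

The torus has a map of order $6$ that rotates by $-2\pi/6$ about its fixed point. Since $\frac15-\frac16=\frac1{30}$, there is a homeomorphism $f$ of $W_1$ that equals this map off a collar, twists the collar by $1/30$ of a turn, and agrees with $\psi^2$ on the boundary.

Extend $\psi$ by the identification $W_1\to W_2$ and by $f\colon W_2\cong W_1\to W_1$. The resulting class $\phi\in\mathrm{Mod}(S_4)$ satisfies $\phi^{60}=t_{c_1}t_{c_2}$. ∎

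## 5. Proof of Theorem C

We use three standard facts about primes [MV]. Here $\varphi$ is Euler's function.

* (Chebyshev) For $K\ge4$ there are $\gg K/\log K$ primes in $(K/2,K]$.
* (Mertens) If $\gcd(w,W)=1$, the sum of $1/q$ over the primes $q\le x$ with $q\equiv w\pmod W$ is $(\log\log x)/\varphi(W)+O_W(1)$.
* (Brun–Titchmarsh) For $x>m$, a reduced residue class modulo $m$ contains at most $2x/(\varphi(m)\log(x/m))$ primes up to $x$.

### Part (a)

The idea is to choose a random element of $A(h)$ so that two independent choices are nearly coprime. A positivity argument then shows that the choices for $h$ and for $k$ are also nearly coprime.

Put $K=K_h=10\log^2(2h)$. Choose a prime $j\in(K/2,K]$ uniformly at random, and put $\nu_h=\lceil h/j\rceil$. By Lemma 2(c), $\nu_h\in A(h)$. Also $h/K\le\nu_h\le h$.

Let $j',\nu_h'$ be an independent copy of $j,\nu_h$. We claim that
$$\mathbb E\log\gcd(\nu_h,\nu_h')\le\log K_h+O(1),\tag{9}$$
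with an absolute implied constant.

Both $j\nu_h$ and $j'\nu_h'$ lie in $[h,h+K)$. If they differ, then $\gcd(\nu_h,\nu_h')$ divides their difference, so it is at most $K$.

If they are equal, then $j'=j$ or $j'\mid\nu_h$. For given $j$, this leaves at most $1+\log h/\log(K/2)$ choices of $j'$. So this event has probability $O((\log K+\log h)/K)$. Since the gcd is at most $h$, the event contributes
$$O\big((\log K+\log h)(\log h)/K\big)=O(1)$$
to the expectation. This proves (9).

Put $\alpha_h(m)=\Pr(\nu_h\equiv 0 \bmod m)$, and let $\Lambda$ be the von Mangoldt function, so that $\log n=\sum_{m\mid n}\Lambda(m)$. The left side of (9) equals $\sum_m\Lambda(m)\alpha_h(m)^2$. For independent $\nu_h$ and $\nu_k$ we obtain
$$\begin{aligned}\mathbb E\log\gcd(\nu_h,\nu_k)&=\sum_m\Lambda(m)\alpha_h(m)\alpha_k(m)\\&\le\frac12\sum_m\Lambda(m)\big(\alpha_h(m)^2+\alpha_k(m)^2\big)\\&\le\frac12\log(K_hK_k)+O(1).\end{aligned}$$
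So some outcome has $\gcd(\nu_h,\nu_k)\ll(K_hK_k)^{1/2}$. For this outcome, Lemma 1 gives
$$M(h,k)\ge\operatorname{lcm}(\nu_h,\nu_k)\gg\frac{hk}{(K_hK_k)^{3/2}}.$$
This proves (a). ∎

### Part (b)

Put $G=2g+1$ and $h=g-k$. If $q$ is an odd prime dividing $k$, then $2k+q$ is an odd element of $A(k)$, by (3). Also $(2h+1)+(2k+q)=G+q$. Hence, for an odd prime $q$,
$$q\mid k\ \text{ and }\ \gcd(2h+1,G+q)=1\quad\Longrightarrow\quad M(h,k)\ge(4h+2)(2k+q)>8hk.\tag{10}$$
We find such a $q$ for almost all $k$ by Turán's second moment method.

Fix an integer $z\ge3$, and let $W$ be the product of the odd primes up to $z$. All limits below are taken as $g\to\infty$ with $z$ fixed. Choose $w$ with $\gcd(w(w+G),W)=1$. This is possible because only two classes are excluded modulo each odd prime. Let $\mathcal Q$ be the set of primes $q$ with
$$\log^3g<q\le g^{1/4},\qquad q\equiv w\pmod W,\qquad q\nmid G.$$
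The number $G$ has $O(\log g)$ prime factors, so Mertens' theorem gives
$$H:=\sum_{q\in\mathcal Q}\frac1q\sim\frac{\log\log g}{\varphi(W)}\longrightarrow\infty.$$

Choose $k$ uniformly in $\{1,\dots,g-1\}$. Any residue class modulo $m$ has probability $1/m+O(1/g)$. Define two counts:

* $X$ is the number of $q\in\mathcal Q$ dividing $k$.
* $Y$ is the number of pairs $(q,r)$ such that $q\in\mathcal Q$ divides $k$, and $r$ is a prime dividing both $G+q$ and $2h+1=G-2k$.

If $X>Y$, then some $q$ satisfies the hypothesis of (10).

Expanding the square gives $\mathbb E(X-H)^2\le H+O(|\mathcal Q|^2/g)=H+o(1)$. Hence $\Pr(X\le H/2)=o(1)$.

In a pair counted by $Y$, the prime $r$ is odd. It exceeds $z$ by the choice of $w$, and $r\ne q$ because $q\nmid G$. So each possible pair confines $k$ to one class modulo $qr$. There are $O(g^{1/4}\log g)$ possible pairs, and therefore
$$\mathbb E\,Y\le\sum_{q\in\mathcal Q}\frac1q\sum_{\substack{r\mid G+q\\ r>z}}\frac1r+o(1),$$
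where $r$ runs over primes.

Each $G+q$ has $O(\log g/\log\log g)$ prime factors $r>\log g$. These contribute $O(H/\log\log g)=o(H)$ in total.

For $z<r\le\log g$ and large $g$ we have $(Wr)^2\le\log^3g$. The Brun–Titchmarsh inequality and partial summation give, uniformly in $r$,
$$\sum_{\substack{q\in\mathcal Q\\ q\equiv-G\ (\mathrm{mod}\ r)}}\frac1q\le\frac{4\log\log g+O(1)}{\varphi(W)(r-1)}\le\frac{5H}{r-1}.$$
(The sum is empty if $r\mid G$.) Since $\sum_{r>z}1/(r(r-1))\le1/z$, we get $\mathbb E\,Y\le(5/z+o(1))H$.

By Markov's inequality, $\Pr(Y\ge H/2)\le10/z+o(1)$. Thus
$$\limsup_{g\to\infty}\Pr\big(M(h,k)\le8hk\big)\le10/z.$$
Since $z$ is arbitrary, this proves (b). ∎

### Part (c)

We adapt the classical Chinese remainder construction of blocks of invisible lattice points. Given $\varepsilon>0$, fix an integer $R\ge5$ such that $\theta=(1-2/R)^{-1}$ satisfies $8\theta<8+\varepsilon$.

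Suppose $n\in A(h)$ and $n>2\theta h$. In the notation of (4), we have $2a\ge n-2h>2n/R$, so $b\le x<R$. By (4), every prime greater than $R$ that divides $2h-1+b$ also divides $n$.

Choose distinct primes $q_{b,b'}>R$ for $1\le b,b'<R$, and let $\Pi$ be their product. There are residues $h_0,k_0$ modulo $\Pi$ such that
$$q_{b,b'}\mid 2h_0-1+b\quad\text{and}\quad q_{b,b'}\mid 2k_0-1+b'\qquad\text{for all }b,b'.$$
Let $h\equiv h_0$ and $k\equiv k_0\pmod\Pi$, and take $n_1\in A(h)$ and $n_2\in A(k)$.

If $n_1>2\theta h$ and $n_2>2\theta k$, then some $q_{b,b'}$ divides both. In that case
$$\operatorname{lcm}(n_1,n_2)\le(4h+2)(4k+2)/R\le 36hk/R<8hk.$$
Otherwise
$$n_1n_2\le\max\{2\theta h(4k+2),\ 2\theta k(4h+2)\},$$
which is less than $(8+\varepsilon)hk$ once $h$ and $k$ are both large.

By Lemma 1, for every $g\equiv h_0+k_0\pmod\Pi$, at least $g/\Pi-O_\varepsilon(1)$ of the pairs with $h+k=g$ satisfy $M(h,k)<(8+\varepsilon)hk$. This proves (c). ∎

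## References

[H] W. J. Harvey, *Cyclic groups of automorphisms of a compact Riemann surface*, Quart. J. Math. Oxford 17 (1966).

[HK] S. Hirose and Y. Kasahara, *A uniqueness of periodic maps on surfaces*, arXiv:1411.7728.

[KR] P. Kapari and K. Rajeevsarathy, *General primitivity in the mapping class group*, arXiv:2109.07937.

[L] X.-L. Liu, *Fractional Dehn twists and modular invariants*, arXiv:1912.13236.

[LT] X.-L. Liu and S.-L. Tan, *On the sharp lower bounds of modular invariants and fractional Dehn twist coefficients*, arXiv:2003.13468.

[MM] Y. Matsumoto and J. M. Montesinos-Amilibia, *Pseudo-periodic Maps and Degeneration of Riemann Surfaces*, Lecture Notes in Math. 2030, Springer, 2011.

[Mo] N. Monden, *On roots of Dehn twists*, Rocky Mountain J. Math. 44 (2014), 987–1001.

[MR] D. McCullough and K. Rajeevsarathy, *Roots of Dehn twists*, Geom. Dedicata 151 (2011); arXiv:0906.1601.

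[MS] D. Margalit and S. Schleimer, *Dehn twists have roots*, Geom. Topol. 13 (2009).

[MV] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press, 2007.

[R] K. Rajeevsarathy, *Roots of Dehn twists about separating curves*, J. Aust. Math. Soc. 95 (2013); arXiv:1104.0968. Numbering follows the arXiv version.
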